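\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title{Permeability up-scaling using renormalization with an optimal number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Real-space renormalization up-scales permeability by describing each block with a few parameters and merging neighbouring descriptions repeatedly. We determine how many parameters are needed. On a grid of $N^d$ cells, $d\ge2$, with bounded contrast, order $(\log N)^{d-1}$ parameters per block are necessary and sufficient to obtain the equivalent permeability of every medium to a fixed small relative error $\varepsilon$. Hence no continuous rule with a fixed number of parameters is uniformly accurate. The number grows as a power of $1/\varepsilon$. The exponent has the order of the square root of the contrast, and tends to $d-1$ at weak contrast.

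The upper bound restores, to any chosen order, the fluctuations neglected in mean-field Haar renormalization. If a block may also read the parameters of nearby blocks, the same recursion reproduces the block-averaged pressure at every scale, with a stencil independent of $N$ and a cost linear in the number of cells.
\end{abstract}

\section{Introduction}

Up-scaling replaces a finely resolved permeability map by a smaller description from which the same flow can be predicted. Renormalization does this in one sweep, merging $2^d$ blocks at a time until the whole reservoir is covered. Pancaldi, Christensen and King \cite{PCK} derived such a rule by applying the Haar transform to Darcy's equation and discarding the pressure fluctuations. They tested it numerically and found that it fails on a chess-board and loses accuracy near shales. They left open how fluctuations should be restored to reach a prescribed accuracy. This paper answers that question, and shows that the number of parameters used grows with the grid at the smallest possible rate.

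Earlier methods are reviewed in Section \ref{s:review}. Section \ref{s:setting} describes the schemes considered, the wavelet transform and the flow problem, and states the main result. The new scheme is derived in Section \ref{s:scheme}. Section \ref{s:lower} constructs heterogeneities which defeat all schemes with fewer parameters.

All results are worst-case statements, with no assumption of stationarity or scale separation. Costs are counted in exact arithmetic operations, and no simulations are reported.

\subsection{Up-scaling techniques}\label{s:review}

King's resistor rule \cite{King} has been followed by tensor, simplified and mode-elimination rules \cite{GN,Ren,Han}; see \cite{RA} for a review. These keep a fixed number of parameters per block. To our knowledge, neither a uniformly accurate rule with few parameters nor a lower bound on their number was known. Exact elimination of block interiors needs a matrix with order $N^{2(d-1)}$ entries.

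Much more is known when blocks overlap. Wavelet homogenization eliminates fluctuations by a Schur complement \cite{DE}. For rough coefficients the elimination can be localized with exponentially small error \cite{MP}, which can be explained by polynomial approximation of an inverse \cite{KPY}. Super-exponential localization on interior patches was proved recently \cite{HMP}. The multilevel algorithms of \cite{Owh,SSO} treat all scales and also provide a complete solver, but their proven stencils grow with $N$. The cost in \cite{SSO} is $O(N^d\log^{2d}(N/\varepsilon))$. The recursion below has no such growth, because it passes no truncation error from one level to the next.

The closest negative result is due to Ye \cite{Ye}. He shows that finite element spaces of fixed local dimension, built from a fixed neighbourhood of each element, cannot converge uniformly. That result concerns Galerkin trial spaces and is not a storage bound. The bounds here concern a single output number, allow arbitrary nonlinear merging rules, and are attained.

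\section{Renormalization and Lifted Haar Transforms}\label{s:setting}

\subsection{Renormalization with a limited state}

Let $d\ge2$ and $N=2^n$. A medium assigns a permeability $k_x\in[1,\kappa]$ to each unit cell $x\in\{1,\dots,N\}^d$, where $\kappa>1$ is the contrast. A \emph{block of level $s$} is a dyadic cube of side $2^s$. Positive constants $c,C$ depend only on $d$, and $c_\kappa,C_\kappa$ only on $d$ and $\kappa$. The Euclidean norm of an array is written $|\cdot|$.

A \emph{block renormalization with $M$ parameters} gives each block a state in $\mathbb R^M$, depending continuously on the medium, as follows.
\begin{enumerate}
\item The state of a cell is a function of its permeability and those of its face neighbours.
\item The state of a larger block is a function of the states of its $2^d$ children.
\item The output $\widehat K$ is a function of the state of the whole domain.
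\end{enumerate}
These functions may depend on $N$ and on the level and position of the block. The rules of \cite{King,PCK} are examples. Continuity prevents a whole map from being encoded in the digits of one number, as in the theory of nonlinear widths \cite{DHM}. The lower bounds also hold for states of $M$ bits, with no continuity assumption.

\subsection{The lifted Haar transform}

Arrays on the blocks of any level are extended oddly across the two boundary faces normal to $x_1$, and evenly across the others. They then live on a torus of side $2N$. For a cell array $w$, let $\mathcal D(w)$ be $2^{-d}$ times the sum of its squared differences over adjacent cells of this torus.

Let $W$ be the Haar average over groups of $2^d$ blocks. The orthogonal projection on the Haar fluctuations, $\ker W$, is $D=I-2^dW^TW$. To return from coarse to fine we use the tensor product $P$ of the rule
\[
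(Pv)_{2i-1}=v_i-\tfrac18(v_{i+1}-v_{i-1}),\qquad
(Pv)_{2i}=v_i+\tfrac18(v_{i+1}-v_{i-1}).
\]
This is the $(1,3)$ filter of Cohen, Daubechies and Feauveau \cite{CDF}. Since $WP=I$, the coarse variables are still exact block averages. For $s\le n$, every cell array has a unique expansion
\[
w=P^sv+Jy,\qquad Jy=\sum_{i<s}P^iy_i,\qquad Wy_i=0,
\]
given by $v=W^sw$ and $y_i=(I-PW)W^iw$. Put $\|y\|^2=\sum_{i<s}2^{i(d-2)}|y_i|^2$. The following estimate, of a standard type, is proved in the Appendix.

\begin{lemma}\label{l:wave}
There is $C_1\ge1$, depending only on $d$, such that $\|y\|^2\le C_1\mathcal D(w)$ and $\mathcal D(Jy)\le C_1\|y\|^2$.
\end{lemma}

\subsection{The system: single-phase flow}

We use the usual two-point discretization of $\nabla\cdot(k\nabla p)=0$. The pressure is $N$ on the inlet $x_1=0$ and zero on the outlet $x_1=N$. The other sides are impermeable.

On an interior face $f$, the transmissibility $t_f$ is the harmonic mean of the two permeabilities, $(\nabla p)_f$ is the pressure difference, and $\omega_f=1$. On an inlet or outlet face of a cell $x$, we have $t_f=k_x$, the gradient is twice the difference between the cell and boundary pressures, and $\omega_f=\frac12$. The dissipation and the equivalent permeability are
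\[
a(p)=\sum_f\omega_ft_f(\nabla p)_f^2,\qquad K=N^{-d}\min_pa(p)\in[1,\kappa].
\]

Let $M^*(N,\kappa,\varepsilon)$ be the least $M$ for which some block renormalization gives $|\widehat K/K-1|\le\varepsilon$ for every medium.

\begin{theorem}\label{t:main}
Let $d\ge2$, $\kappa>1$ and $0<\varepsilon\le\frac12$.
\begin{enumerate}
\item[(a)] There is $\theta=\theta(d,\kappa)\in(0,1)$, with $\theta\ge c/\sqrt\kappa$ and $\theta\to1$ as $\kappa\to1$, such that
\[
M^*\le C_\kappa\big(\varepsilon^{-1/\theta}\log N\big)^{d-1}\log^{2d+1}(1/\varepsilon).
\]
An explicit scheme attains this in $C_\kappa N^d\log^{2d+2}(1/\varepsilon)$ operations.
\item[(b)] If $\varepsilon\le c_\kappa$, then
\[
M^*\ge c_\kappa\min\big\{\varepsilon^{-1}\log N,\ \sqrt N\big\}^{d-1}.
\]
\item[(c)] If $M^*=O(\varepsilon^{-b}\log^{d-1}N)$ uniformly in $N$ and $\varepsilon$, then $b\ge\max\{d-1,c\sqrt\kappa\}$.
\end{enumerate}
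In particular, $M^*=\Theta(\log^{d-1}N)$ for fixed $\kappa$ and fixed small $\varepsilon$.
\end{theorem}

\section{Renormalization including Fluctuations}\label{s:scheme}

\subsection{Blocks with overlap}

Let $\ell(x)=N+\frac12-x_1$ be the linear pressure profile. Write $p=\alpha\ell+w$, where the inlet pressure is $\alpha N$ and $w$ has zero inlet and outlet data. The exact coarse model at level $s$ is the quadratic form
\[
S_s[\alpha,v]=\min\{a(\alpha\ell+w):W^sw=v\}.
\]
The minimum of $S_s[1,\cdot]$ is $KN^d$. If $v$ is the minimizer, $W^s\ell+v$ is the block average of the fine pressure.

We work with forms
\[
\mathcal A[\alpha,v]=v\cdot Av+2\alpha\,g\cdot v+\alpha^2\sum_xe(x),
\]
starting from $\mathcal A_0[\alpha,w]=a(\alpha\ell+w)$. Thus $A_0$ is the transmissibility matrix. If $t_-$ and $t_+$ belong to the upstream and downstream faces of $x$, then $g_0(x)=t_+-t_-$ and $e_0(x)=(t_++t_-)/2$.

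Fluctuations are admitted with a penalty $1/z$, in the spirit of Gaussian block-spin transformations \cite{BW}:
\begin{equation}\label{e:step}
\mathcal A_{s+1}[\alpha,v]=2^{2-d}\min_{Wy=0}\big\{\mathcal A_s[\alpha,Pv+y]+z^{-1}|y|^2\big\},\qquad z>0.
\end{equation}
Dropping the index $s$, the minimizer is $y=-zD(I+zAD)^{-1}(APv+\alpha g)$. Substitution gives
\begin{equation}\label{e:rg}
\begin{gathered}
A'=A(I+zDA)^{-1},\qquad g'=g-zA'Dg,\\
e'(x)=e(x)-z\,g(x)(Dg)(x)+z^2(Dg)(x)(A'Dg)(x),\\
A_{s+1}=2^{2-d}P^TA'P,\qquad g_{s+1}=2^{2-d}P^Tg',\qquad e_{s+1}=4We'.
\end{gathered}
\end{equation}
With $z=0$ and a piecewise constant $P$, this is the mean-field rule of \cite{PCK} up to normalization.

We do not assign a value to $z$. Instead, (\ref{e:rg}) is evaluated on Taylor polynomials modulo $z^{R+1}$. The coefficients of order at most $R$ then evolve exactly among themselves.

They also keep a fixed stencil. Say that a matrix has range $b$ if it couples only blocks whose indices differ by at most $b$ in each coordinate. We claim that the coefficient $A_s^{(r)}$ of $z^r$ has range $5r+4$ for all $s$. This holds for $s=0$. The coefficient of $z^r$ in $A'$ is a signed sum of products
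\[
A^{(r_0)}DA^{(r_1)}\cdots DA^{(r_i)},\qquad r_0+\dots+r_i+i=r.
\]
As $D$ has range one, each product has range $\sum_l(5r_l+4)+i=5r+4$. After multiplication by $P^T$ and $P$ the range is at most $\lceil(5r+4)/2\rceil+2\le5r+4$, as claimed.

The \emph{record} of a block $X$ of level $s$ consists of row $X$ of $A_s$ and the entries $g_s(X),e_s(X)$, all modulo $z^{R+1}$. It contains $O(R^{d+1})$ numbers. By (\ref{e:rg}), a record of level $s+1$ is a polynomial function of the level-$s$ records within
\[
\rho=5R+7
\]
level-$s$ blocks of it. Using $A'=A-zA'DA$ row by row, it is computed in $O(R^{2d+2})$ operations.

The procedure is as follows.
\begin{enumerate}
\item Form the cell records and apply (\ref{e:rg}) $s$ times, modulo $z^{R+1}$.
\item Let $q(\lambda)=\sum_{r\le R}\gamma_r(-\lambda)^r$ be the Chebyshev polynomial of degree $R$ for $[1/C_1,C_1\kappa]$, normalized by $q(0)=1$.
\item Take as the coarse model $\widehat S_s=2^{s(d-2)}\sum_{r\le R}\gamma_r\mathcal A_s^{(r)}$.
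\end{enumerate}

\begin{theorem}\label{t:overlap}
Let $0<\varepsilon\le\frac12$ and $R=\lceil C\sqrt\kappa\log(\kappa/\varepsilon)\rceil$. For every medium, every $N$ and every level $s$,
\[
(1-\varepsilon)S_s\le\widehat S_s\le(1+\varepsilon)S_s.
\]
The coarse model gives $K$ with relative error at most $\varepsilon$. It gives the block-averaged pressure with root-mean-square error at most $2\varepsilon\sqrt\kappa$ times the pressure drop. Its matrix has range $5R+4$, and all levels together are computed in $O(N^dR^{2d+2})$ operations.
\end{theorem}

\begin{proof}
Iterating (\ref{e:step}) gives
\[
2^{s(d-2)}\mathcal A_s[\alpha,v]=\min_y\big\{a(\alpha\ell+P^sv+Jy)+z^{-1}\|y\|^2\big\}.
\]
Fix $(\alpha,v)$. In the inner product of $\|\cdot\|$, write the first term as $a_0+2(b,y)+(y,Fy)$, where $a_0=a(\alpha\ell+P^sv)$. Since $\mathcal D(w)\le a(w)\le\kappa\mathcal D(w)$, Lemma \ref{l:wave} places the spectrum of $F$ in $[1/C_1,C_1\kappa]$. Now
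\[
2^{s(d-2)}\mathcal A_s=a_0-z\big(b,(I+zF)^{-1}b\big),\qquad S_s=a_0-(b,F^{-1}b).
\]
For $r\ge1$ the coefficient of $z^r$ in the first expression is $(b,(-F)^rF^{-1}b)$. Therefore $\widehat S_s-S_s=(b,q(F)F^{-1}b)$. The Chebyshev bound and $(b,F^{-1}b)\le a_0$ give
\[
|\widehat S_s-S_s|\le2e^{-2R/(C_1\sqrt\kappa)}a_0.
\]
For $k\equiv1$ the dissipation of $\alpha\ell+w$ is $\alpha^2N^d+\mathcal D(w)$. If $W^sw=v$, then $P^sv=w-Jy$, so Lemma \ref{l:wave} gives $\mathcal D(P^sv)\le C\mathcal D(w)$. Hence $a_0\le C\kappa S_s$. This proves the two-sided bound, and with it the statement about $K$.

Let $v$ and $v+\delta$ minimize $S_s[1,\cdot]$ and $\widehat S_s[1,\cdot]$. The two stationarity conditions show that $-\widehat S_s[0,\delta]$ is the bilinear form of $\widehat S_s-S_s$ evaluated at $(1,v)$ and $(0,\delta)$. Thus
\[
(1-\varepsilon)S_s[0,\delta]\le\varepsilon\big(KN^d\,S_s[0,\delta]\big)^{1/2}.
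\]
Poincar\'e's inequality $|w|^2\le N^2\mathcal D(w)$ gives $2^{sd}|\delta|^2\le N^2S_s[0,\delta]\le4\varepsilon^2\kappa N^{d+2}$, which is the pressure estimate. Finally, there are fewer than $2N^d$ records.
\end{proof}

\subsection{Blocks without overlap}

This recursion is not yet a block renormalization, since a record reads records outside its own block. We remove the need for this by making the medium uniform in thin layers around the block faces. The idea is related to Arora's portals \cite{Aro}, where a small loss at each level of a quadtree likewise leads to a factor $\log N$.

The loss is controlled by an estimate of Meyers' type \cite{Mey}, proved in the Appendix.

\begin{lemma}\label{l:mey}
There is $\theta$ as in Theorem \ref{t:main}(a) such that, for every medium and every set $\mathcal F$ of faces, the pressure satisfies
\[
\sum_{f\in\mathcal F}(\nabla p)_f^2\le C_\kappa N^d\big(\#\mathcal F/N^d\big)^\theta.
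\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Choose $R$ for accuracy $\varepsilon/2$, and let $m\ge2$. For each $j$ with $m\le2^j\le N$, take the cells lying within distance $(2\rho+1)2^j/m$ of a hyperplane containing a face of a level-$j$ block. Their union $U$ has at most $C\rho nN^d/m$ cells. Set $\tilde k=1$ on $U$ and $\tilde k=k$ elsewhere.

Since $\tilde k\le k$, we have $K(\tilde k)\le K(k)$. Use the pressure of $\tilde k$ as a trial pressure for $k$. Lemma \ref{l:mey} gives
\[
0\le K(k)-K(\tilde k)\le C_\kappa(\rho n/m)^\theta\le\varepsilon/2
\]
for $m=C_\kappa\rho n\varepsilon^{-1/\theta}$ with a large enough constant. It therefore suffices to compute the top record of $\tilde k$ by a block renormalization.

\emph{The states.} The \emph{region} of a level-$s$ record is its block enlarged by $\rho2^s$ in each coordinate, within the domain. Regard each $\tilde k_x$ as a record of level $-1$ with region $\{x\}$. The region of any record contains the regions of its inputs. A record whose region lies in $U$ is independent of the medium, so it can be built into the merging maps. Call the other records \emph{variable}.

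Let $\mathcal I(Q)$ be the set of variable records whose regions lie in the block $Q$. The state of $Q$ lists those members of $\mathcal I(Q)$ which are inputs of a variable record outside $\mathcal I(Q)$. The state of the whole domain is the top record.

\emph{Merging.} Let $Q_i$ be the children of $Q$, and call the records in $\mathcal I(Q)\setminus\bigcup_i\mathcal I(Q_i)$ new. Every variable input of a new record is either new or in the state of a child. So the new records can be computed from the children's states, in order of level. Every member of the state of $Q$ is also either new or in the state of a child. This defines the merging map. Each record is computed once, so the cost is that of Theorem \ref{t:overlap}.

\emph{Size.} Let $Q$ have level $j<n$. A level-$s$ record in its state is an input of a variable record whose region meets both $Q$ and its complement. That region lies within $(2\rho+1)2^{s+1}$ of a face hyperplane of $Q$. It is not contained in $U$, so $2^{s+1}>2^j/m$. The number of records in the state is therefore at most
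\[
\sum_{s:\ 2^{s+1}>2^j/m}C\rho\,2^{(j-s)(d-1)}\le C\rho\,m^{d-1}.
\]
Multiplying by the record size $O(R^{d+1})$ gives the result.
\end{proof}

\section{Lower Bounds and Heterogeneities}\label{s:lower}

In this section a scheme has either $M$ continuous parameters or $M$ bits per block. We construct two media with the same output and different equivalent permeabilities $K^+>K^-$. A scheme of accuracy $\varepsilon\le\frac12$ must then satisfy
\begin{equation}\label{e:gap}
K^+/K^-\le(1+\varepsilon)/(1-\varepsilon)\le1+4\varepsilon.
\end{equation}

\subsection{Weak heterogeneity on many scales}

A block cannot remember the whole of a fine pattern near one of its faces, and that pattern interacts with a pattern on the other side. The effect at one level is small, but the effects at different levels can be made to add.

\begin{theorem}\label{t:weak}
If $32M^{1/(d-1)}\le\sqrt N$, there are two media with the same output and
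\[
K^+/K^-\ge1+c_\kappa\min\{1,\ nM^{-1/(d-1)}\}.
\]
\end{theorem}

Together with (\ref{e:gap}), this gives Theorem \ref{t:main}(b).

We begin with the classical weak-contrast expansion. Let
\[
k=\frac{k_0}{1+\eta\psi},\qquad k_0=\frac{2\kappa}{\kappa+1},\qquad 0<\eta\le\frac{\kappa-1}{\kappa+1},
\]
where $-1\le\psi\le1$ and $\sum_x\psi(x)=0$. Then $1\le k\le\kappa$. Also $k_0/t_f=1+\eta\bar\psi_f$, where $\bar\psi_f$ is the mean of $\psi$ over the cells adjacent to $f$.

Give face fields the inner product $\langle\cdot,\cdot\rangle$ with weights $\omega_f$. Let $\mathbf e$ be the unit flux in the direction $x_1$. Let $\Lambda$ be the orthogonal projection on the divergence-free fluxes with zero net flow, so that $\Lambda\mathbf e=0$. Thomson's principle gives
\begin{align*}
k_0N^d/K&=\min_{\mathbf q=\Lambda\mathbf q}\langle\mathbf e+\mathbf q,(1+\eta\bar\psi)(\mathbf e+\mathbf q)\rangle\\
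&=N^d-\eta^2\big\langle\Lambda\bar\psi\mathbf e,(I+\eta\Lambda\bar\psi\Lambda)^{-1}\Lambda\bar\psi\mathbf e\big\rangle.
\end{align*}
With $B(\psi,\psi')=\langle\Lambda\bar\psi\mathbf e,\bar\psi'\mathbf e\rangle$, it follows that
\begin{equation}\label{e:weak}
\frac{\eta^2B(\psi,\psi)}{1+\eta}\le N^d\Big(1-\frac{k_0}K\Big)\le\frac{\eta^2B(\psi,\psi)}{1-\eta},
\qquad 0\le B(\psi,\psi)\le|\psi|^2.
\end{equation}

Next we define the patterns. Let $m\ge32$ be a power of two, and let $Q$ be a block of side $mh$ with $h\ge4$. Its \emph{slab} $S_Q$ consists of the $3h$ layers of cells on each side of its mid-plane normal to $x_1$. Choose an upstream child $Q'$ and divide its cross-section into $L=(m/2)^{d-1}$ patches of side $h$. On the $i$th patch place a copy $\varphi_i$ of
\[
\varphi(x_2,\dots,x_d)=\sin\frac{2\pi(x_2-1)}{h-1}\prod_{l\ge3}\sin\frac{\pi(x_l-1)}{h-1},\qquad1\le x_l\le h.
\]
This function has mean zero and vanishes on the outer layer of its patch. For $\xi\in[-1,1]^L$ put $\varphi_\xi=\sum_i\xi_i\varphi_i$. Let $u_\xi$ equal $\varphi_\xi$ on layers $h+1,\dots,2h$ upstream of the mid-plane, and zero elsewhere. Let $u^*_\xi$ be its mirror image in that plane.

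The support of $u_\xi$, together with its neighbouring cells, lies in $Q'\cap S_Q$. The same holds for $u_\xi^*$ with the mirror child in place of $Q'$.

\begin{lemma}\label{l:int}
$B(u_\xi,u_\xi^*)\ge c\,h^d|\xi|^2$.
\end{lemma}

\begin{proof}
Expand in orthonormal eigenfunctions of the no-flow Laplacian on the cross-section $\{1,\dots,N\}^{d-1}$, with eigenvalues $\mu$. The coefficient $\hat\varphi_\xi(\mu)$ vanishes at $\mu=0$.

Fix a mode $\mu>0$ and a flux in the direction $x_1$ with profile $b_0,\dots,b_N$. The $x_1$-profile $v$ of its projection minimizes
\[
\sum_{i=0}^N\omega_i(v_i-b_i)^2+\mu^{-1}\sum_{i=1}^N(v_i-v_{i-1})^2,
\]
since the last term is the least energy of a transverse flux balancing the divergence. Hence $v$ is obtained by extending $b$ evenly about $0$ and $N$ and convolving with the positive kernel
\[
\frac{1-\lambda}{1+\lambda}\lambda^{|i|},\qquad\lambda+\lambda^{-1}=2+\mu,\quad0<\lambda<1.
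\]
The face profiles of $u_\xi$ and $u^*_\xi$ are nonnegative, each has sum $h$, and all their points are within $4h$ of one another. Discarding the reflected images gives
\[
B(u_\xi,u_\xi^*)\ge\tfrac12h^2\sum_\mu(1-\lambda)\lambda^{4h}|\hat\varphi_\xi(\mu)|^2.
\]
The formula for $\varphi$, and Poincar\'e's inequality on each patch, give respectively
\[
\sum_\mu\mu|\hat\varphi_\xi|^2\le Ch^{-2}|\varphi_\xi|^2,\qquad
\sum_{\mu>0}\mu^{-1}|\hat\varphi_\xi|^2\le Ch^2|\varphi_\xi|^2.
\]
So at least half of $|\varphi_\xi|^2$ lies in modes with $1/(4C)\le\mu h^2\le4C$. Since $\lambda\ge e^{-\sqrt\mu}$ and $1-\lambda=\sqrt{\mu\lambda}$, these modes have $(1-\lambda)\lambda^{4h}\ge c/h$. Finally, $|\varphi_\xi|^2\ge ch^{d-1}|\xi|^2$.
\end{proof}

The next lemma, which uses standard arguments, provides patterns that a state cannot separate.

\begin{lemma}\label{l:pair}
Let $L\ge4M$. Let $\Phi$ map $[-1,1]^L$ continuously to $\mathbb R^M$, or arbitrarily to $\{0,1\}^M$. There is an exchangeable random pair $(\xi^+,\xi^-)$, taking finitely many values, such that
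\[
\Phi(\xi^+)=\Phi(\xi^-),\qquad\mathbb E\xi^\pm=0,\qquad\mathbb E|\delta|^2\ge L/4,
\]
where $\delta=(\xi^+-\xi^-)/2$.
\end{lemma}

\begin{proof}
The $M$-skeleton of the cube is $(M-1)$-connected and invariant under $\xi\mapsto-\xi$. It therefore receives an odd continuous map from the sphere $S^M$ \cite[Section 5.3]{Mat}. In the continuous case, the Borsuk--Ulam theorem gives a point $\xi$ of this skeleton with $\Phi(\xi)=\Phi(-\xi)$. At least $L-M$ of its coordinates are $\pm1$. Take $\xi$ and $-\xi$ in random order.

In the finite case, take $\xi^+$ uniform on $\{-1,1\}^L$, and $\xi^-$ uniform among the sign vectors with the same value of $\Phi$. With $\zeta=\mathbb E[\xi^+\mid\Phi]$ we have $\mathbb E|\delta|^2=(L-\mathbb E|\zeta|^2)/2$. Pinsker's inequality and subadditivity of entropy give $\frac12\mathbb E|\zeta|^2\le M\ln2$. Hence $\mathbb E|\delta|^2\ge(L-2M)/2\ge L/4$.
\end{proof}

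\begin{proof}[Proof of Theorem \ref{t:weak}]
Let $m\ge32$ be the least power of two with $L\ge4M$. Then $m\le32M^{1/(d-1)}\le\sqrt N$, and $n\ge10$.

\emph{Placing the slabs.} Select the first
\[
\nu=\min\{\lfloor m/24\rfloor,\lceil n/16\rceil\}
\]
of the levels $n,n-4,n-8,\dots$. All are at least $n/2+2$, so $h\ge4$ at each of them. Call a block of a selected level \emph{active} if it misses the slabs of all larger blocks of selected levels.

The slabs of level $j+4i$ meet a fraction at most $6/m+2\cdot16^{-i}$ of the level-$j$ blocks. The inactive fraction is therefore at most $\frac14+\frac2{15}<\frac12$. The slabs of active blocks are disjoint, and their total volume $V$ satisfies
\begin{equation}\label{e:vol}
V/N^d\ge3\nu/m\ge c\min\{1,n/m\}.
\end{equation}

\emph{Keeping the states equal.} Start with $\psi^+=\psi^-=0$ and treat the active blocks in order of increasing level. We maintain two properties:
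\begin{enumerate}
\item every treated block has the same state in both media;
\item every cell where the media differ lies, with its neighbours, in a treated block.
\end{enumerate}
By induction on the level, these imply that the states agree on every block not strictly contained in a treated block.

Let $Q$ be the next block. All treated blocks miss $S_Q$, so $\psi^\pm$ vanish there, and adding patterns in $Q$ does not alter the states of treated blocks. If the same $u_\xi+u^*_{\xi'}$ is added to both media, each child of $Q$ therefore has equal states in the two. The common state of $Q'$ is a function $\Phi(\xi)$, independent of $\xi'$. The states of the other children are independent of $\xi$.

Apply Lemma \ref{l:pair} to $\Phi$, and add $u_{\xi^\pm}+u^*_\delta$ to $\psi^\pm$. Every outcome preserves both properties, with $Q$ now treated.

\emph{Separating the permeabilities.} Consider the resulting change in
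\[
\Delta=B(\psi^+,\psi^+)-B(\psi^-,\psi^-).
\]
The terms involving the old $\psi^\pm$ are linear in $\xi^\pm$, so they have mean zero. By exchangeability, so does $B(u_{\xi^+},u_{\xi^+})-B(u_{\xi^-},u_{\xi^-})$. By Lemma \ref{l:int}, the mean change is
\[
4\,\mathbb EB(u_\delta,u^*_\delta)\ge ch^dL\ge4c_0\,\#S_Q,
\]
where $c_0\in(0,\frac12]$ depends only on $d$. Fix an outcome attaining at least the mean, and continue.

At the end the outputs agree, $\Delta\ge4c_0V$, and $|\psi^\pm|^2\le V$. Run the construction with $\eta=\min\{c_0,(\kappa-1)/(\kappa+1)\}$. Then (\ref{e:weak}) gives $K^+\ge k_0$ and
\[
k_0N^d\Big(\frac1{K^-}-\frac1{K^+}\Big)\ge\eta^2(\Delta-3\eta V)\ge c_0\eta^2V.
\]
Thus $K^+/K^-\ge1+c_0\eta^2V/N^d$, and (\ref{e:vol}) completes the proof.
\end{proof}

\subsection{High contrast}

At high contrast a single merge is already difficult. Two permeable wedges can focus the flow on one cell of a neighbouring block, and that block does not know which cell has been chosen. The mechanism is the classical corner singularity with exponent of order $\kappa^{-1/2}$ \cite{PS}.

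\begin{theorem}\label{t:high}
Let $\kappa\ge2$ and $\gamma=C/\sqrt\kappa$. If $M\le c_\kappa N^{1-\gamma}$, there are two media with the same output and $K^+/K^-\ge1+c_\kappa N^{-\gamma}$.
\end{theorem}

Take $\varepsilon$ to be a small multiple of $N^{-\gamma}$ in (\ref{e:gap}) and let $N\to\infty$. The exponent in Theorem \ref{t:main}(c) must then satisfy $b\ge1/\gamma-1$. Part (b) gives $b\ge d-1$ for all $\kappa>1$. Together these prove part (c).

\begin{proof}
We use media depending only on $(x_1,x_2)$, so the flow is planar. We may assume that $N$ is large.

For even $j\in[N/4,N/2)$, put $X=j+1-x_1$ and $Y=x_2-N/2$. Let $x^*$ be the reflection of $x$ under $x_1\mapsto2j+1-x_1$. The medium $k^j$ equals $\kappa$ on the wedge $\{2\le Y\le X\}$ and on its reflection, and equals $1$ elsewhere. Let $p$ be its pressure, and put $v(x)=p(x)-p(x^*)$ on columns $1,\dots,j$.

\emph{Positivity of $v$.} Let $\mathcal Lv(x)=\sum t_f(v(x)-v(x'))$, summed over the neighbours $x'$ in these columns. By symmetry, $\mathcal Lv=0$ in columns $2,\dots,j-1$, and $\mathcal Lv=-2v$ in column $j$. For $x$ in column $1$, let $x^{**}$ be the downstream neighbour of $x^*$. The transmissibility between them is $t'\le2k_x$. Since $p\le N$,
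\[
\mathcal Lv(x)=2k_x(N-p(x))-t'\big(p(x^{**})-p(x^*)\big)\ge-t'v(x).
\]
The maximum principle gives $v\ge0$.

The flux of $v$ between any two consecutive columns is $2KN\ge2N$. Its dissipation in $j/3\le X\le2j/3$ is therefore at least $c_\kappa N^2$. By Caccioppoli's inequality, $\max v\ge c_\kappa N$ on $j/4\le X\le3j/4$.

We now use Harnack's inequality \cite{Del}: for transmissibilities in $[1,\kappa]$, a nonnegative solution on a lattice square has $\max\le C_\kappa\min$ on the concentric square of half the side. After even reflection in $x_2$, it gives $v\ge c_\kappa N$ throughout the last strip. In particular, $v>0$ in columns $2,\dots,j$.

\emph{Slow decay towards the tip.} Let $\chi=\chi_1(X)\chi_2(|Y|/X)$ be a product of piecewise linear cut-offs. Here $\chi_1$ is one on $[2,j/2]$ and zero outside $(1,3j/4)$, while $\chi_2$ is one on $[0,2]$ and zero beyond $3$. On faces touching the wedge, $\chi_2=1$. Hence
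\[
\sum_ft_f(\nabla\chi)_f^2\le C(\kappa+\log N).
\]
On a face with cells $x,x'$, Picone's identity reads
\[
\nabla v\,\nabla(\chi^2/v)=(\nabla\chi)^2-\Big(\chi(x)\sqrt{v(x')/v(x)}-\chi(x')\sqrt{v(x)/v(x')}\Big)^2.
\]
Multiplied by $t_f$, the left side sums to zero, since $\mathcal Lv=0$ wherever $\chi\ne0$. Where $\chi=1$ in both cells, the last square is at least $(\nabla\log v)^2$. So on the triangle $\{2\le Y\le X\le j/2\}$,
\[
\sum(\nabla\log v)^2\le C(1+\kappa^{-1}\log N).
\]
With unit resistors, any two cells of this triangle have effective resistance at most $C\log N$. The oscillation of $\log v$ on it is therefore at most
\[
C\sqrt{\log N\,(1+\kappa^{-1}\log N)}\le C\big(\sqrt\kappa+\kappa^{-1/2}\log N\big).
\]
Thus $v\ge c_\kappa N^{1-\gamma/2}$ at the tip $X=Y=2$. The equation for $v\ge0$ gives $v(x)\ge c_\kappa v(x')$ for neighbouring cells in columns $2,\dots,j$. So the same bound holds at the cell $s_j=(j,N/2-1)$, four steps away. There $v$ is the pressure drop across a face of $s_j$.

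\emph{Choosing the cells.} Let $G_{ji}$ be the fraction of the dissipation of $k^j$ on the four faces of $s_i$. We have shown that
\[
G_{jj}\ge\beta:=c_\kappa N^{-\gamma},\qquad\text{while}\qquad\sum_iG_{ji}\le1.
\]
Keep each index independently with probability $\beta/4$. Then discard $j$ if the sum of $G_{ji}$ over the other kept indices exceeds $\beta/2$. By Markov's inequality, a kept index survives with probability at least $\frac12$. So there is a set $\mathcal S$ of at least $c\beta N$ indices with
\[
\sum_{i\in\mathcal S\setminus\{j\}}G_{ji}\le G_{jj}/2\qquad(j\in\mathcal S).
\]

Let the permeabilities of the cells $s_i$, $i\in\mathcal S$, vary in $[1,2]$. Their faces then have transmissibility $1+\tau_i$, with $0\le\tau_i\le\frac13$. The $2^{d-1}$ children of the domain with $Y\le0$ have states independent of the wedges. The other children have states independent of $\tau$.

For $c_\kappa$ small in the hypothesis, $\#\mathcal S>2^{d-1}M$. Apply the Borsuk--Ulam theorem on the boundary of $[0,\frac13]^{\mathcal S}$, or the pigeonhole principle on its corners. This gives $\tau^+,\tau^-$ with equal states and an index $j$ with $\tau_j^+=\frac13$ and $\tau_j^-=0$. Place the wedges at this $j$, so that the outputs agree. Testing Thomson's and Dirichlet's principles with the flow of $k^j$ gives
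\[
K^+/K(k^j)\ge1+G_{jj}/4,\qquad K^-/K(k^j)\le1+G_{jj}/6.
\]
Hence $K^+/K^-\ge1+\beta/14$.
\end{proof}

\section{Conclusion}

After the Haar reconstruction is corrected for slopes, the mean-field rule becomes the first term of an expansion in fluctuations. The expansion closes exactly at every order, on a stencil that does not grow with the number of levels. Its Chebyshev resummation converges exponentially for every medium of bounded contrast.

The size of the description depends on whether blocks overlap. With overlap it is independent of the grid. Without overlap it must grow like $\log N$ in two dimensions and like $\log^2N$ in three, and this growth is enough. The obstruction is already present at arbitrarily weak contrast, and no choice of wavelet or merging formula removes it.

The exponent of $1/\varepsilon$ has been found up to a constant factor, and exactly in the limit $\kappa\to1$. Its value at a given contrast remains open. The behaviour of the recursion under rounding has not been analysed.

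\section{Appendix}

\subsection*{Proof of Lemma \ref{l:wave}}

We work on the torus with the unitary Fourier transform and frequencies $\xi\in(-\pi,\pi]^d$.

Each entry of $y_i$ is a linear functional of $w$ on a cube of side $6\cdot2^i$. Its weights are $O(2^{-id})$, and it vanishes on affine functions. Cauchy--Schwarz and two applications of Poincar\'e's inequality give $2^{id}|y_i|^2\le C\min\{|w|^2,16^i|\nabla^2w|^2\}$. Splitting $w$ at frequency $2^{-i}$ yields
\[
2^{id}|y_i|^2\le C\sum_\xi\min\{1,16^i|\xi|^4\}|\hat w(\xi)|^2.
\]
Multiply by $4^{-i}$ and sum over $i$. The result is at most $C\sum|\xi|^2|\hat w|^2\le C\mathcal D(w)$, which is the first inequality.

For the second, the one-dimensional mask $(-1,1,8,8,1,-1)/8$ has symbol of modulus $2|\cos^3(\xi/2)|\,b(\xi)$, where $b(\xi)=2-\cos\xi$. Put
\[
H_i(\omega)=\prod_{l=1}^i\cos^6(\omega/2^{l+1})\,b(\omega/2^l)^2.
\]
Fix a coset of $2\pi\mathbb Z$, and let $I_r$ be its intersection with $(-2^r\pi,2^r\pi]$. Since $b(\xi)^2+b(\xi+\pi)^2\le10$, induction on $r$ gives
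\[
\sum_{\omega\in I_r}\prod_{l\le r}b(\omega/2^l)^2\le10^r.
\]
On $I_r$ the factors $b$ with $l>r$ have bounded product. On $I_i$,
\[
\Big|\prod_{l=1}^i\cos(\omega/2^{l+1})\Big|=\frac{|\sin(\omega/2)|}{2^i|\sin(\omega/2^{i+1})|}\le\min\{1,\pi/|\omega|\}.
\]
Summing over $I_0$ and the shells $I_r\setminus I_{r-1}$ gives
\[
\sum_{\omega\in I_i}(1+|\omega|)^{5/2}H_i(\omega)\le C\sum_{r\ge0}\big(2^{5/2}\cdot10/64\big)^r\le C.
\]

The array $u_i=P^iy_i$ satisfies $|\hat u_i(\xi)|^2=2^{id}|\hat y_i(2^i\xi)|^2\prod_{l=1}^dH_i(2^i\xi_l)$. Applying the last bound in each coordinate gives
\[
\sum_\xi|\xi|^{2\sigma}|\hat u_i|^2\le C2^{i(d-2\sigma)}|y_i|^2,\qquad0\le\sigma\le\tfrac54.
\]
For $i\ge i'$, use $\sigma=\frac54$ for $u_i$ and $\sigma=\frac34$ for $u_{i'}$. Then
\[
|\nabla u_i\cdot\nabla u_{i'}|\le C2^{-(i-i')/4}\,2^{i(d-2)/2}|y_i|\;2^{i'(d-2)/2}|y_{i'}|.
\]
Summing over $i$ and $i'$ gives $\mathcal D(Jy)\le C\|y\|^2$. \qed

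\subsection*{Proof of Lemma \ref{l:mey}}

We use the reformulation of Eyre and Milton \cite{EM}. Reflect the medium evenly to the torus. With a suitable orientation of the faces, the pressure gradient is $G=\mathbf e+\nabla w$ with $w$ periodic. Let $\Gamma$ be the orthogonal projection on gradients of periodic arrays. Then $\Gamma G=G-\mathbf e$ and $\Gamma(tG)=0$. So $Z=(t+\sqrt\kappa)G$ satisfies
\[
Z=2\sqrt\kappa\,\mathbf e+(I-2\Gamma)\frac{t-\sqrt\kappa}{t+\sqrt\kappa}Z,
\qquad\Big|\frac{t-\sqrt\kappa}{t+\sqrt\kappa}\Big|\le\beta_0:=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\le e^{-2/\sqrt\kappa}.
\]

Let $B_r$ be the supremum over $N$ of the $\ell^r$ operator norm of $I-2\Gamma$. Then $B_2=1$. Also $B_r<\infty$ for $1<r<\infty$. This is the discrete Calder\'on--Zygmund inequality, which follows from the Mikhlin multiplier theorem and transference \cite{Gra}. Whenever $\beta_0B_r<1$, the identity above bounds $\|G\|_r$ by a multiple of $N^{d/r}$, uniformly in $N$ and the medium. H\"older's inequality then gives the lemma with $\theta=1-2/r$.

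For $2\le r\le4$, the Riesz--Thorin theorem gives $B_r\le B_4^{2\theta}$, so $\theta=c/\sqrt\kappa$ is admissible. As $\kappa\to1$ we have $\beta_0\to0$, so $r$ may be taken arbitrarily large and $\theta\to1$. \qed

\end{document}
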